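\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[Sharp Bounds for Conjugacy Length]{Sharp Bounds for the Conjugacy Length Function in Wreath Products and Free Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CLF}{\mathrm{CLF}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\begin{document}

\begin{abstract}
We prove that a free solvable group of rank and derived length at least two has a quadratic conjugacy length function. This improves Sale's cubic upper bound and is best possible. For free metabelian groups the function is $n^2/8+O(n)$. More generally we determine, up to the usual equivalence, the conjugacy length function of $F/N'$ for every non-trivial normal subgroup $N$ of a finitely generated free group $F$, and that of every wreath product of two finitely generated groups.
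\end{abstract}

\maketitle

Once two elements of a group are known to be conjugate, it is natural to ask how far one must search to find a conjugator. For a group $G$ with a fixed finite generating set and word length $|\cdot|$, the answer is recorded by the \emph{conjugacy length function}
$$\CLF_G(n)=\max\big\{\min\{|w| : uw=wv\} : |u|+|v|\leq n,\ u\text{ is conjugate to }v\big\}.$$
We write $f\preceq g$ if there is an integer $C>0$ with $f(n)\leq Cg(Cn)$ for all $n\geq1$, and $f\asymp g$ if $f\preceq g\preceq f$. Up to $\asymp$, the function $\CLF_G$ does not depend on the generating set. It is at most linear for hyperbolic groups \cite[Ch.~III.$\Gamma$]{BH99} and for the lamplighter groups $\Z_q\wr\Z$ \cite{Sal16}, and quadratic for Thompson's group $F$ \cite{BM23}. The functions that occur for finitely generated groups have recently been characterised \cite{GMO26,Van26}, and \cite{BRS26} surveys the subject.

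Throughout, $F$ is the free group on $X=\{x_1,\ldots,x_r\}$ with $r\geq2$, and its quotients are generated by the image of $X$. Our main concern is the free solvable group $S_{r,d}=F/F^{(d)}$. Its conjugacy problem can be solved by using the Magnus embedding into a wreath product, following Matthews \cite{Mat66} and Remeslennikov and Sokolov \cite{RS70}. Sale \cite{Sal15} made this approach quantitative and proved that $\CLF_{S_{r,d}}(n)\preceq n^3$. To our knowledge this has remained the best upper bound. He raised the question of its sharpness, and suggested that the function might be subquadratic when $d=2$. We find the exact order of growth.

\begin{thmspecial}\label{thm:solvable}
For all $r,d\geq2$ we have $\CLF_{S_{r,d}}(n)\asymp n^2$. More generally, for every non-trivial normal subgroup $M$ of $F$ there is a constant $C$ such that
$$\tfrac1{16}n^2-Cn\ \leq\ \CLF_{F/M''}(n)\ \leq\ \tfrac34n^2+n.$$
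For free metabelian groups, $\big|\CLF_{S_{r,2}}(n)-\tfrac18n^2\big|\leq7n$.
\end{thmspecial}

Free solvable groups are the case $M=F^{(d-2)}$. Note that the upper bound depends neither on the rank nor on $M$.

For groups of the form $F/N'$ the answer does depend on $N$, through the distortion of cyclic subgroups of $F/N$. Let $B$ be a finitely generated group. For $b\in B$ and $g\in\gen b$, let $|g|_b$ be the least $|k|$ for which $g=b^k$, and put
$$\Delta_B(n)=\max\big\{|g|_b : b\in B,\ g\in\gen b,\ |b|\leq n,\ |g|\leq n\big\}.$$
Here $b$ may have finite order. The function $\Delta_B$ is finite, and it is at least $1$ when $B$ is non-trivial. Related functions appear in Bridson's work on fibre products \cite{Bri25}.

\begin{thmspecial}\label{thm:magnus}
For every non-trivial normal subgroup $N$ of $F$,
$$\CLF_{F/N'}(n)\asymp n\,\Delta_{F/N}(n).$$
\end{thmspecial}

The earlier upper bound \cite[Theorem 2.10]{Sal15} requires $F/N$ to be torsion-free. It is of order $n^2$ times the supremum of the distortion functions of all cyclic subgroups. Theorem \ref{thm:magnus} can also be seen as a quantitative form of a result of Gul, Sohrabi and Ushakov \cite{GSU17}: for recursively enumerable $N$, the conjugacy problem in $F/N'$ is decidable exactly when the power problem in $F/N$ is.

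To describe wreath products we need two more functions. Let $\omega_B(n)\geq1$ be the largest finite order of an element of $B$ of length at most $n$, and let
$$\Lambda_A(n)=\max_{1\leq s\leq n}\ \frac ns\,\CLF_A(s).$$
In particular $\Lambda_A=0$ when $A$ is abelian.

\begin{thmspecial}\label{thm:wreath}
Let $A$ and $B$ be non-trivial finitely generated groups, not both finite.
\begin{enumerate}
\item If $A$ is finite and $B$ is virtually cyclic, then $\CLF_{A\wr B}(n)\asymp n$.
\item If $B$ is finite, then $\CLF_{A\wr B}(n)\asymp n+\CLF_A(n)$.
\item In all other cases,
$$\CLF_{A\wr B}(n)\asymp\CLF_B(n)+n\,\Delta_B(n)+\omega_B(n)\,\Lambda_A(n).$$
\end{enumerate}
\end{thmspecial}

This closes the gap between the upper and lower bounds of \cite[Theorems 2 and 3]{Sal15}. For instance, for $r\geq2$ we get $\CLF_{A\wr\Z^r}(n)\asymp n^2+\Lambda_A(n)$. So the exponent that was placed in $[2,3]$ there equals $2$ whenever $\CLF_A(n)\preceq n^2$. (Some restriction on $A$ is needed, since $\CLF_A$ is always a lower bound.) Combined with recent work on Bestvina--Brady groups, Theorem \ref{thm:wreath} also gives a negative answer to Sale's question whether the Dehn function of $B$ is a lower bound for $\CLF_{A\wr B}$; see Corollary \ref{cor:dehn}.

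In both settings a conjugator is built from partial products along the cosets of a cyclic subgroup $\gen b$, as in \cite{Mat66}. In \cite{Sal15} these cosets are visited one at a time, and each step along a coset may cost $n$. We save this factor by covering all the cosets at once with consecutive translates of a single loop of length at most $n$.

Section \ref{sec:wreath} treats wreath products. Section \ref{sec:solvable} treats the groups $F/N'$, and uses from Section \ref{sec:wreath} only Lemma \ref{lem:translates}.

\section{Wreath Products}\label{sec:wreath}

\subsection{Geometry of wreath products}

Let $A$ and $B$ be non-trivial finitely generated groups, and let $A^{(B)}$ be the group of finitely supported functions $B\to A$. The group $W=A\wr B$ consists of the pairs $(f,b)\in A^{(B)}\times B$, with
$$(f,b)(g,c)=(fg^b,bc),\qquad g^b(x)=g(b^{-1}x).$$
We identify $A^{(B)}$ with the subgroup of pairs $(f,1)$, and put $|f|=\sum_x|f(x)|$. We generate $W$ by the generators of $B$ and those of the copy of $A$ supported at $1$.

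\begin{lemma}[{\cite[Lemma A.1]{deC06}}]\label{lem:metric}
The length of $(f,b)$ is $|f|$ plus the length of a shortest path from $1$ to $b$ in the Cayley graph of $B$ that visits every point of $\Supp f$.
\end{lemma}

Suppose that $\Supp h$ and $1$ lie in a connected subgraph with $E$ edges. Walking round a spanning tree gives
\begin{equation}\label{eq:tour}
|(h,1)|\leq|h|+2E.
\end{equation}
The next lemma supplies the subgraphs we shall use.

\begin{lemma}\label{lem:translates}
Let $P$ be a loop of length at most $n$ in the Cayley graph of $B$ which passes through $1$ and $b$.
\begin{enumerate}
\item For all $i\leq i'$, the graph $\bigcup_{i\leq j\leq i'}b^jP$ is connected.
\item If $g\in\gen b$ and $gP$ meets $P$, then $|g|\leq n$ and $|g|_b\leq\Delta_B(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $b^jP$ and $b^{j+1}P$ contain $b^{j+1}$, which gives (1). Every vertex of $P$, including $b$, has length at most $n/2$. If $x$ and $gx$ are vertices of $P$, then $|g|\leq|gx|+|x|\leq n$, which gives (2).
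\end{proof}

\subsection{Conjugacy in wreath products}

The equation $(f,b)(h,z)=(h,z)(g,c)$ says that $bz=zc$ and
\begin{equation}\label{eq:conj}
h(x)=f(x)\,h(b^{-1}x)\,g^z(x)^{-1}\qquad\text{for all }x\in B.
\end{equation}
This is a separate condition on each coset $O=\gen bt$. When $z=1$, iterating it gives, for $i\leq j$,
\begin{equation}\label{eq:iterate}
h(b^jt)=f(b^jt)\cdots f(b^it)\ h(b^{i-1}t)\ g(b^it)^{-1}\cdots g(b^jt)^{-1}.
\end{equation}
Let $p_O(f)$ be the product of the values $f(b^jt)$, with larger $j$ to the left. Here $j$ runs over $\Z$ if $b$ has infinite order, and over $0,\ldots,m-1$ if $b$ has finite order $m$. In the latter case a different choice of $t\in O$ replaces $p_O(f)$ by a conjugate. Equation \eqref{eq:iterate} yields Matthews' criterion.

\begin{prop}[Matthews \cite{Mat66}]\label{prop:matthews}
The elements $(f,b)$ and $(g,b)$ are conjugate by an element of $A^{(B)}$ if and only if, for every coset $O=\gen bt$, the products $p_O(f)$ and $p_O(g)$ are equal (if $b$ has infinite order) or conjugate in $A$ (if $b$ has finite order).
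\end{prop}

\subsection{Upper bounds for lengths of short conjugators}

Let $R(n)$ be the least integer with the following property: any two elements of total length at most $n$ that are conjugate by an element of $A^{(B)}$ have a conjugator in $W$ of length at most $R(n)$. We first reduce the problem to estimating $R$, by the argument of \cite[Lemma 1.4]{Sal15}.

\begin{lemma}\label{lem:wreath reduction}
$\CLF_W(n)\leq2R(3n)+n+\CLF_B(n)$.
\end{lemma}

\begin{proof}
Let $u=(f,b)$ and $v=(g,c)$ satisfy $|u|+|v|\leq n$, and let $(h,z)$ be a conjugator. Then $(h,1)$ conjugates $u$ to $(1,z)v(1,z)^{-1}=(g^z,b)$.

Suppose that $p_O(f)\neq1$ for some $O$. Then $p_O(g^z)\neq1$ too, so $x=b^jzy$ for some $x\in\Supp f$, $y\in\Supp g$ and $j\in\Z$. Replacing $(h,z)$ by the conjugator $u^j(h,z)$, we may assume that $z=xy^{-1}$, so $|z|\leq n$. Now $u$ and $(g^z,b)$ have total length at most $3n$. Hence $u$ and $v$ have a conjugator of length at most $R(3n)+n$. The same holds, by symmetry, if $g$ has non-trivial product along some coset of $\gen c$.

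Otherwise Proposition \ref{prop:matthews} shows that $u$ is conjugate to $(1,b)$, and $v$ to $(1,c)$, by elements of $A^{(B)}$. Each of these steps can be made with a conjugator of length at most $R(2n)$. Passing from $(1,b)$ to $(1,c)$ costs at most $\CLF_B(n)$.
\end{proof}

Now let $u=(f,b)$ and $v=(g,b)$ be conjugate by an element of $A^{(B)}$, with $|u|+|v|\leq n$. Let $m\leq\infty$ be the order of $b$. For each coset $O=\gen bt$ put $n_O=\sum_{x\in O}(|f(x)|+|g(x)|)$, so that $\sum_On_O\leq n$. Joining the two paths given by Lemma \ref{lem:metric} produces a loop $P$, of length at most $n$, through $1$, $b$ and $\Supp f\cup\Supp g$.

\begin{lemma}\label{lem:wreath base}
In this situation:
\begin{enumerate}
\item if $m$ is finite, there is a conjugator of length at most
$$m\Big(3n+\sum_O\CLF_A(n_O)\Big)\leq m\big(3n+\Lambda_A(n)\big);$$
\item if $m=\infty$, or if $A$ is abelian and $m>2\Delta_B(n)$, there is a conjugator of length at most $6n\Delta_B(n)$.
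\end{enumerate}
\end{lemma}

\begin{proof}
We construct a conjugator $(h,1)$. On cosets with $n_O=0$ we take $h$ to be trivial. On every other coset $O$ we choose a point $t\in O\cap P$.

(1) Choose $\alpha\in A$ with $p_O(f)\alpha=\alpha p_O(g)$ and $|\alpha|\leq\CLF_A(n_O)$. For $0\leq j<m$ put
$$h(b^jt)=f(b^jt)\cdots f(t)\ \alpha\ g(t)^{-1}\cdots g(b^jt)^{-1}.$$
Then $h(b^{m-1}t)=\alpha$, so \eqref{eq:conj} holds on $O$. Each value of $h$ on $O$ has length at most $n_O+\CLF_A(n_O)$. The support of $h$ lies in the connected graph $\gen bP$, which has at most $mn$ edges, so \eqref{eq:tour} gives the first bound. The second follows from $\CLF_A(n_O)\leq n_O\Lambda_A(n)/n$.

(2) Let $D=\Delta_B(n)$. By Lemma \ref{lem:translates}, the set $O\cap P$ is contained in $\{b^jt:|j|\leq D\}$, and these $2D+1$ points are distinct. For $|j|\leq D$ put
$$h(b^jt)=f(b^jt)\cdots f(b^{-D}t)\ g(b^{-D}t)^{-1}\cdots g(b^jt)^{-1},$$
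and let $h$ be trivial on the rest of $O$. Under either hypothesis $p_O(f)=p_O(g)$, so $h(b^Dt)=1$ and \eqref{eq:conj} holds on $O$. We have $|h|\leq2Dn$. The support of $h$ lies in the connected graph $\bigcup_{-D\leq j<D}b^jP$, which has at most $2Dn$ edges. Now apply \eqref{eq:tour}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:wreath}]
If $A$ is abelian, then $\Lambda_A=0$ and the two parts of Lemma \ref{lem:wreath base} give $R(n)\leq6n\Delta_B(n)$. If $A$ is not abelian, then two of its generators fail to commute, so $\CLF_A(4)\geq1$ and $\Lambda_A(n)\geq n/4$ for $n\geq4$. For such $n$ the bound in Lemma \ref{lem:wreath base}(1) is at most $13\,\omega_B(n)\Lambda_A(n)$. With Lemma \ref{lem:wreath reduction}, this proves the upper bound in (3).

If $B$ is finite there are at most $|B|$ cosets. Lemma \ref{lem:wreath base}(1) then gives $R(n)\leq|B|(3n+|B|\,\CLF_A(n))$, as required for (2).

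Finally let $A$ be finite and $B$ infinite and virtually cyclic. Then $\CLF_B$ is at most linear, since $B$ is hyperbolic. Also $\omega_B$ is bounded and $\Lambda_A(n)=O(n)$, so Lemma \ref{lem:wreath base}(1) gives a linear bound when $m$ is finite.

Suppose $m=\infty$. The group $B$ acts properly and cocompactly on $\mathbb R$ by isometries, and its elements of infinite order act as translations. Hence there is a constant $C$, independent of $b$, with $|b^j|\leq C|b^k|+C$ whenever $|j|\leq|k|$. For the function $h$ of Lemma \ref{lem:wreath base}(2), we have $h(b^jt)\neq1$ only if $j$ lies between two exponents $k$ for which $b^kt\in P$. These satisfy $|b^k|\leq n$, so $\Supp h$ lies in a ball of radius $O(n)$ about $1$. Such a ball has $O(n)$ vertices and edges, and $A$ is finite, so $|(h,1)|=O(n)$.
\end{proof}

\subsection{Lower bounds for lengths of short conjugators}

Since $B$ is a retract of $W$, we have $\CLF_W\geq\CLF_B$, as noted in \cite[Proposition 1.9]{Sal15}. For the other two terms we use the following fact. If $\gen b$ has infinite index in $B$, then for every $q$ there is a path with vertices $1=t_1,t_2,\ldots,t_q$ lying in distinct cosets $\gen bt_i$. Indeed, one lifts an embedded path from the infinite Schreier graph of $\gen b$.

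In \cite[Theorem 1.10]{Sal15} a lower bound is obtained by forcing a conjugator to fill a long stretch of a coset. We gain a factor of $n$ by using either $n$ cosets or a value of length $n$.

\begin{prop}\label{prop:lower distortion}
If $A$ is infinite or $B$ is not virtually cyclic, then $\CLF_W(10n)\geq n\Delta_B(n)$.
\end{prop}

\begin{proof}
Let $k=\Delta_B(n)$ and choose $b$ with $|b|,|b^k|\leq n$ and $|b^k|_b=k$. The order of $b$ is then at least $2k$. If $A$ is infinite, take $q=1$, $t_1=1$ and $a\in A$ of length $n$. Otherwise take $q=n$, a path $t_1,\ldots,t_q$ as above, and $a\in A$ of length $1$. In both cases $q|a|=n$.

Let $g(t_i)=a$ and $g(b^kt_i)=a^{-1}$ for $1\leq i\leq q$, and let $g$ be trivial elsewhere. By Proposition \ref{prop:matthews}, $u=(1,b)$ and $v=(g,b)$ are conjugate. By Lemma \ref{lem:metric},
$$|u|+|v|\leq2|b|+2q|a|+4q+2|b^k|\leq10n.$$
Let $(h,z)$ be any conjugator. Then $z$ commutes with $b$, so the cosets $\gen bzt_i$ are distinct, and \eqref{eq:conj} reads $h(b^jzt_i)=h(b^{j-1}zt_i)\,g(b^jt_i)^{-1}$. Put $\alpha_i=h(b^{-1}zt_i)$. Then $h(b^jzt_i)$ equals $\alpha_ia^{-1}$ for $0\leq j<k$, and equals $\alpha_i$ for $k\leq j<2k$. As $|\alpha_ia^{-1}|+|\alpha_i|\geq|a|$, we obtain $|h|\geq qk|a|=nk$.
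\end{proof}

\begin{prop}\label{prop:lower torsion}
If $B$ is infinite, then $\CLF_W(8n)\geq\omega_B(n)\Lambda_A(n)$. For every $B$ we have $\CLF_W\geq\CLF_A$.
\end{prop}

\begin{proof}
We may assume that $\Lambda_A(n)>0$. Choose $b$ of order $m=\omega_B(n)$ with $|b|\leq n$, and choose $s\leq n$ with $\Lambda_A(n)=\frac ns\CLF_A(s)$. Let $a,a'$ be conjugate elements of $A$, with $|a|+|a'|\leq s$, whose shortest conjugator has length $\CLF_A(s)$. Both are non-trivial.

Let $q=\lceil n/s\rceil$ and take a path $t_1,\ldots,t_q$ as above. Let $f$ and $g$ be supported on $\{t_1,\ldots,t_q\}$, where they take the values $a$ and $a'$ respectively. Then $(f,b)$ and $(g,b)$ are conjugate, and their total length is at most $qs+4q+2|b|\leq8n$.

Let $(h,z)$ be any conjugator. Since $z$ commutes with $b$, the function $g^z$ takes at most one non-trivial value on each coset of $\gen b$. For $x\in\gen bt_i$, applying \eqref{eq:conj} $m$ times gives $h(x)=a\,h(x)\,y^{-1}$ with $y\in\{1,a'\}$. As $a\neq1$, we must have $y=a'$. Thus $h(x)$ is a conjugator for $a$ and $a'$ at each of these $qm$ points, and $|h|\geq qm\,\CLF_A(s)\geq m\Lambda_A(n)$.

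The second statement follows from the same argument with $b=1$, $q=1$ and $s=n$. In that case the two elements have total length $|a|+|a'|\leq n$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:wreath}]
Parts (2) and (3) follow from the two propositions and the inequality $\CLF_W\geq\CLF_B$. For (1), take $t\in B$ of length $n$ and $a\in A$ of length $1$. Let $f$ and $g$ take the value $a$ at $1$ and at $t$ respectively, and be trivial elsewhere. Then $(f,1)$ and $(g,1)$ are conjugate, and have total length $2n+2$. By \eqref{eq:conj}, every conjugator $(h,z)$ has $z=t^{-1}$, and so has length at least $n$.
\end{proof}

We can now answer the question posed at the end of \cite[Section 1]{Sal15}.

\begin{cor}\label{cor:dehn}
There is a finitely presented group $B$ with Dehn function $\asymp n^4$ such that $\CLF_{A\wr B}(n)\asymp n^2$ for every non-trivial finitely generated abelian group $A$.
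\end{cor}

\begin{proof}
Let $B$ be a finitely presented Bestvina--Brady group with quartic Dehn function \cite[Part I]{BRS07}. Garc\'ia-Mej\'ia and Migliorini \cite{GM26} show that Bestvina--Brady groups have at most quadratic conjugacy length function. The group $B$ lies in a right-angled Artin group, where $|g^k|\geq|k|$ for all $g\neq1$, as one sees by cyclically reducing $g$. Hence $\Delta_B(n)\asymp n$, and Theorem \ref{thm:wreath}(3) applies.
\end{proof}

\section{Free solvable groups}\label{sec:solvable}

In this section $N$ is a normal subgroup of $F$, and we write $B=F/N$ and $G=F/N'$. The image in $B$ of a word or element $w$ is $\bar w$, and $\ell(w)$ is the number of letters in a word $w$. If $N=F$ then both sides in Theorem \ref{thm:magnus} vanish, so we assume that $B$ is non-trivial.

\subsection{The Magnus embedding}

We use the description of the Magnus embedding by flows; see \cite{DLS93,MRUV10,GSU17}. Let $\Gamma$ be the Cayley graph of $B$, with one oriented edge from $g$ to $gx$ for each $(g,x)\in B\times X$. The group $B$ acts freely on its vertices and on its edges. Let $\mathcal C$ be the $\Z B$--module of finitely supported integral $1$--chains in $\Gamma$. We write $\norm{\cdot}$ for the $\ell^1$--norm of a chain, or of an element of a group ring. A \emph{cycle} is a chain $h$ with $\partial h=0$.

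A word $w$ labels a path from $1$ to $\bar w$. Its \emph{flow} $\pi_w\in\mathcal C$ is the signed sum of the edges crossed by this path, so $\pi_{uw}=\pi_u+\bar u\pi_w$. Magnus' theorem \cite{Mag39} says that two words are equal in $G$ if and only if they have the same flow. The map $w\mapsto\pi_w$ identifies $N/N'$ with the group of cycles, and clearly $|w|\geq\norm{\pi_w}$ for all $w\in G$. For upper bounds we use a form of the length formula of \cite{DLS93,MRUV10}.

\begin{lemma}\label{lem:euler}
Let $w\in N/N'$ and write $\pi_w=\sum_{i=1}^p\varepsilon_ie_i$, where $\varepsilon_i=\pm1$ and the edges $e_i$ need not be distinct. Suppose that these edges, together with $q$ further edges and the vertex $1$, form a connected graph. Then $|w|\leq p+2q$.
\end{lemma}

\begin{proof}
Form a directed multigraph with one arc for each term, directed according to $\varepsilon_i$, and two opposite arcs for each further edge. It is connected, and in-degree equals out-degree at every vertex because $\pi_w$ is a cycle. An Euler circuit based at $1$ has length $p+2q$ and flow $\pi_w$.
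\end{proof}

Let $u,v,w\in G$, and put $b=\bar u$ and $z=\bar w$. The equation $uw=wv$ is equivalent to
\begin{equation}\label{eq:flow}
(1-b)\pi_w=\pi_u-z\pi_v.
\end{equation}
When $b$ has infinite order, multiplication by $1-b$ is injective on finitely supported chains. For a cyclic subgroup $H$ of $B$, we write $[h]$ for the image of a chain $h$ in the quotient graph $H\backslash\Gamma$. The subgroup will be clear from the context. Note that $\norm{[h]}\leq\norm h$.

\subsection{Subgroup distortion}

The following lemma is due to Gul, Sohrabi and Ushakov. We include the short proof.

\begin{lemma}[\cite{GSU17}]\label{lem:nonzero}
Let $1\neq g\in F/N'$. Then $[\pi_g]\neq0$ in $\gen{\bar g}\backslash\Gamma$, and $|g^k|\geq|k|$ for all $k\in\Z$. In particular $F/N'$ is torsion-free.
\end{lemma}

\begin{proof}
If $\bar g=1$, the first claim is Magnus' theorem. Otherwise a path for $g$ projects to a loop with monodromy $\bar g\neq1$ for the covering $\Gamma\to\gen{\bar g}\backslash\Gamma$. The deck group is abelian, so the monodromy of a loop depends only on its homology class. Hence $[\pi_g]\neq0$. Finally $[\pi_{g^k}]=k[\pi_g]$, so $|g^k|\geq|k|\,\norm{[\pi_g]}\geq|k|$.
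\end{proof}

\subsection{Upper bounds for lengths of short conjugators}

We begin by arranging for the conjugator to lie in $N/N'$. Compare \cite[Theorem 6.12]{GSU17}.

\begin{lemma}\label{lem:reduction}
Let $u,v$ be words representing conjugate non-trivial elements of $G$. Then some cyclic permutations of $u$ and $v$ are conjugate by an element of $N/N'$.
\end{lemma}

\begin{proof}
Let $uw=wv$, and put $b=\bar u$ and $z=\bar w$. Projecting \eqref{eq:flow} to $\gen b\backslash\Gamma$ gives $[\pi_u]=[z\pi_v]$, and this chain is non-zero by Lemma \ref{lem:nonzero}. So the path of $u$ and the $z$--translate of the path of $v$ meet a common $\gen b$--orbit. That is, $\bar u_1=b^jz\bar v_1$ for some prefixes $u_1,v_1$ of $u,v$ and some $j\in\Z$. The element $u_1^{-1}u^jwv_1$ lies in $N/N'$ and conjugates $u_1^{-1}uu_1$ to $v_1^{-1}vv_1$.
\end{proof}

Undoing the cyclic permutations adds at most $\ell(u)+\ell(v)$ to the length of a conjugator. So, at an additive cost of $n$, it is enough to consider the following situation.

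\medskip
\noindent$(\ast)$\quad The words $u$ and $v$ satisfy $\ell(u)+\ell(v)\leq n$, have the same image $b\neq1$ in $B$, and are conjugate by an element of $N/N'$.
\medskip

The case $b=1$ can be omitted, since then \eqref{eq:flow} gives $u=v$ in $G$. In situation $(\ast)$, let $P$ be the loop at $1$ labelled by $uv^{-1}$, and let $\varphi=\pi_u-\pi_v$ be its flow. The conjugators in $N/N'$ correspond to the cycles $h$ with
\begin{equation}\label{eq:cycle}
(1-b)h=\varphi.
\end{equation}
Since such a cycle exists, $[\varphi]=0$. In other words, $P$ crosses each $\gen b$--orbit of edges equally often in the two directions. Let
$$K=\max\{|g|_b : g\in\gen b,\ gP\cap P\neq\emptyset\}.$$
As $P$ contains $1$ and $b$, Lemma \ref{lem:translates} gives $1\leq K\leq\Delta_B(n)$.

\begin{prop}\label{prop:upper}
In situation $(\ast)$, let $m\leq\infty$ be the order of $b$.
\begin{enumerate}
\item If $m>3K$, there is a conjugator of length at most $\frac32nK$.
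\item If $m$ is finite, there is a conjugator of length at most $\frac32nm$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Pair each positive crossing of an edge by $P$ with a negative crossing of an edge in the same orbit. This gives
$$\varphi=\sum_{i=1}^s\varepsilon_i(e_i-b^{k_i}e_i),\qquad s\leq n/2,\quad\varepsilon_i=\pm1,\quad0\leq k_i\leq K,$$
where the $e_i$ and $b^{k_i}e_i$ are exactly the edges of $P$. The chain
$$h=\sum_{i=1}^s\ \sum_{0\leq j<k_i}\varepsilon_i\,b^je_i$$
satisfies \eqref{eq:cycle} and is supported in the connected graph $T=\bigcup_{0\leq j<K}b^jP$.

We check that $h$ is a cycle. Since $(1-b)\partial h=\partial\varphi=0$, the $0$--chain $\partial h$ is constant on each $\gen b$--orbit of vertices. If $x$ is a vertex of $P$, then the vertices of $T$ in its orbit are among the $b^jx$ with $-K\leq j<2K$. As $m>3K$, the graph $T$ contains no entire orbit. Hence $\partial h=0$.

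The edges of $T$ are the $b^je_i$ with $0\leq j<k_i+K$. Those with $j<k_i$ are the terms of $h$, of which there are at most $sK$. At most $sK$ other edges remain. By Lemma \ref{lem:euler}, the conjugator with flow $h$ has length at most $3sK\leq\frac32nK$.

(2) Let $h_0$ be any cycle satisfying \eqref{eq:cycle}. Then $\tau_0=\frac1m[h_0]$ is a finitely supported real cycle in $\gen b\backslash\Gamma$. Its coefficient on an orbit of edges is the mean of $h_0$ over that orbit.

There is an integral cycle $\tau$ which differs from $\tau_0$ by less than $1$ on every edge. This is the usual rounding of circulations. The edges on which a real cycle is not an integer span a graph with no vertex of degree one, so if there are any such edges they contain a circuit. Add a real multiple of this circuit until one of its coefficients first becomes an integer, and repeat.

Let $\tilde\tau\in\mathcal C$ give each edge the coefficient that $\tau$ gives to its orbit. This is a $b$--invariant cycle, so $h=h_0-\tilde\tau$ is again a cycle satisfying \eqref{eq:cycle}. On each orbit $O$ of edges, $h$ takes integer values with mean in $(-1,1)$. Therefore $\min_Oh\leq0\leq\max_Oh$. By \eqref{eq:cycle}, the difference between this maximum and minimum is at most $\frac12\sum_{e\in O}|\varphi(e)|$. It follows that $\norm h\leq\frac12m\norm\varphi\leq\frac12mn$, and that $h$ is supported in the connected graph $\gen bP$. The loop $P$ meets at most $n/2$ orbits of edges, so this graph has at most $\frac12mn$ edges. Lemma \ref{lem:euler} gives the stated bound.
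\end{proof}

\begin{cor}\label{cor:upper}
We have $\CLF_{F/N'}(n)\leq6n\Delta_B(n)$. If $N=M'$ for a normal subgroup $M$ of $F$, then $\CLF_{F/N'}(n)\leq\frac34n^2+n$.
\end{cor}

\begin{proof}
In all cases Proposition \ref{prop:upper} gives a conjugator of length at most $\frac92nK$. Adding $n$ gives the first bound.

Now let $B=F/M'$, and apply Lemma \ref{lem:nonzero} to this group. It shows that $m=\infty$. Moreover, if $x$ and $b^kx$ are vertices of $P$, then they are at distance at most $n/2$, so
$$|k|\leq|(x^{-1}bx)^k|\leq n/2.$$
Thus $K\leq n/2$, and Proposition \ref{prop:upper}(1) gives the second bound.
\end{proof}

\subsection{Lower bounds for lengths of short conjugators}

We would like to imitate Proposition \ref{prop:lower distortion}, with a short cycle in $\Gamma$ playing the part of the element $a$. The difficulty is that translates of a cycle by powers of $b$ may cancel. The next lemma provides a cycle for which cancellation is controlled, uniformly in $b$.

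\begin{lemma}\label{lem:functional}
Suppose $N\neq1$. There is an integer $L\geq1$ with the following property. For every cyclic subgroup $H$ of $B$, there are a word $c\in N$ with $\ell(c)\leq L$ and a $\Z H$--linear map $\Phi:\mathcal C\to\Z H$ such that
$$\Phi(\pi_c)=1\qquad\text{and}\qquad\norm{\Phi(h)}\leq L\norm h\ \text{ for all }h\in\mathcal C.$$
\end{lemma}

\begin{proof}
The group $N=\pi_1(\Gamma)$ is non-abelian, being a non-trivial normal subgroup of $F$. Fix a finite connected subgraph $Z$ of $\Gamma$ which contains $1$ and has non-abelian fundamental group. Let $E$ be its number of edges.

Given $H$, let $Y$ be the image of $Z$ in $H\backslash\Gamma$. The injection $\pi_1(Z)\to\pi_1(H\backslash\Gamma)$ factors through $\pi_1(Y)$, so $Y$ has at least two edges outside a spanning tree. Choose two of them. For $i=1,2$, let $g_i$ be the label of the reduced loop at the base vertex which crosses the $i$th edge once, positively, and otherwise stays in the tree. Then $\ell(g_i)\leq2E$ and $\bar g_i\in H$, and $g_1,g_2$ freely generate a subgroup $U$ of $F$.

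Let $e_i$ be the edge of $\Gamma$ that is crossed by the path of $g_i$ and lies over the $i$th chosen edge. Let $\Psi_i:\mathcal C\to\Z H$ be the $\Z H$--linear map that sends $e_i$ to $1$ and every edge outside $He_i$ to $0$. Then $\Psi_i(\pi_{g_j})=\delta_{ij}$.

The elements $\bar g_1,\bar g_2$ generate a cyclic group $H_0$. Running the Euclidean algorithm on their exponents, by Nielsen moves, produces a free basis $c,c'$ of $U$ with $\bar c=1$. Let $D:U\to\Z H_0$ be the derivation determined by
$$D(gg')=D(g)+\bar gD(g'),\qquad D(c)=1,\qquad D(c')=0,$$
and put $\Phi=D(g_1)\Psi_1+D(g_2)\Psi_2$. This map is $\Z H$--linear because $H$ is abelian. The map $g\mapsto\Phi(\pi_g)$ is therefore a derivation on $U$, and it agrees with $D$ on $g_1$ and $g_2$. Hence $\Phi(\pi_c)=D(c)=1$.

Finally, $c$, $c'$ and $D$ can be chosen to depend only on the pair of words $(g_1,g_2)$. Only finitely many such pairs occur as $H$ varies. Take $L$ to bound $\ell(c)$, $\norm{D(g_1)}$ and $\norm{D(g_2)}$ for all of them.
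\end{proof}

\begin{prop}\label{prop:lower}
If $N\neq1$, then $\CLF_{F/N'}\big((6L^2+4)n\big)\geq n\Delta_B(n)$.
\end{prop}

\begin{proof}
Let $k=\Delta_B(n)$. Choose $b\in B$ of order at least $2k$ such that $b$ and $b^k$ are represented by words $u$ and $s$ of length at most $n$. Apply Lemma \ref{lem:functional} to $H=\gen b$. Put $p=3Ln$ and
$$v=c^{-p}\,s\,c^p\,s^{-1}\,u.$$
Then $\ell(u)+\ell(v)\leq(6L^2+4)n$ and $\bar v=b$, and
$$\pi_v=\pi_u-p(1-b^k)\pi_c.$$
Let $\sigma=1+b+\cdots+b^{k-1}$. By \eqref{eq:flow}, the cycle $p\sigma\pi_c$ is the flow of a conjugator for $u$ and $v$.

Now let $w$ be any conjugator, and put $z=\bar w$. As $z$ commutes with $b$, multiplying \eqref{eq:flow} by $z^{-1}$ gives
$$(1-b)z^{-1}\pi_w=z^{-1}\pi_u-\pi_u+p(1-b^k)\pi_c.$$
Apply $\Phi$, and write $\Phi(z^{-1}\pi_w)=p\sigma+\eta$ with $\eta\in\Z H$. Then
$$\norm{(1-b)\eta}=\norm{\Phi(z^{-1}\pi_u-\pi_u)}\leq2Ln,$$
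so any two coefficients of $\eta$ differ by at most $2Ln$. For $0\leq j<k$, the coefficient of $b^j$ in $p\sigma+\eta$ therefore exceeds that of $b^{j+k}$ by at least $p-2Ln=Ln$. The elements $1,b,\ldots,b^{2k-1}$ are distinct, so
$$kLn\leq\norm{\Phi(z^{-1}\pi_w)}\leq L\norm{\pi_w}\leq L|w|.\qedhere$$
\end{proof}

Corollary \ref{cor:upper} and Proposition \ref{prop:lower} together prove Theorem \ref{thm:magnus}.

\subsection{Conjugacy in free solvable groups}

It remains to prove the lower bounds in Theorem \ref{thm:solvable}, and the sharp upper bound in the metabelian case. Write $x=x_1$ and $y=x_2$. When $N\leq F'$, the exponent sum of $x$ is well defined on $B$, so $x$ has infinite order in $B$. In the next two results, brackets denote projection to $\gen x\backslash\Gamma$.

\begin{lemma}\label{lem:example}
Suppose $N\leq F'$. Let $c\in N$ be a word, let $k\geq1$, and put $v=c^{-1}x^kc\,x^{1-k}$. Then $x$ and $v$ are conjugate in $G$, and every conjugator has length at least
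$$k\norm{[\pi_c]}-k-\ell(c).$$
\end{lemma}

\begin{proof}
We have $\pi_v=\pi_x-(1-x^k)\pi_c$. Hence $h=(1+x+\cdots+x^{k-1})\pi_c$ is the flow of a conjugator in $N/N'$, and this conjugator is unique because $x$ has infinite order. Moreover $\norm h\geq\norm{[h]}=k\norm{[\pi_c]}$.

Let $w$ be any conjugator. Then $z=\bar w$ commutes with $x$, and projecting \eqref{eq:flow} gives $[\pi_x]=[z\pi_v]=[z\pi_x]$. As $\pi_x$ is a single edge, $z=x^j$ for some $j$. So $x^{-j}w$ is the conjugator in $N/N'$, and $\pi_w=\pi_{x^j}+x^jh$.

The chain $\pi_{x^j}$ has coefficients in $\{0,\pm1\}$ and is supported on the edges $x^i\pi_x$. By considering exponent sums, we see that the $i$ for which $x^i\pi_x$ occurs in $\pi_c$ lie among $\ell(c)$ consecutive integers. So at most $k+\ell(c)$ of these edges occur in $x^jh$. Hence $|w|\geq\norm{\pi_w}\geq\norm h-k-\ell(c)$.
\end{proof}

\begin{prop}\label{prop:explicit}
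If $1\neq N\leq F'$, there is a constant $C$ with $\CLF_{F/N'}(n)\geq\frac1{16}n^2-Cn$. Moreover $\CLF_{S_{r,2}}(n)\geq\frac18n^2-3n$.
\end{prop}

\begin{proof}
The fundamental group of $\gen x\backslash\Gamma$ contains $N$, so it is not cyclic. This graph therefore contains an embedded circuit other than the loop $[\pi_x]$, and the two share no edge. Let $\gamma$ be the label of this circuit, and let $t$ be the label of a path from the base vertex to its starting point. Then $t\gamma t^{-1}$ equals $x^j$ in $B$ for some $j$. The words
$$c_p=t\gamma^pt^{-1}x^{-jp}\qquad(p\geq1)$$
lie in $N$ and satisfy
$$\norm{[\pi_{c_p}]}=p\big(\ell(\gamma)+|j|\big)=\ell(c_p)-2\ell(t).$$
For large $n$, choose $k$ and $p$ so that $k$ and $\ell(c_p)$ are both at most $n/4$, and within a constant of it. For $c=c_p$, the words $x$ and $v$ of Lemma \ref{lem:example} have total length at most $2\ell(c_p)+2k\leq n$. The first claim follows.

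For $S_{r,2}$ we have $B=\Z^r$. Take $c=x^kyx^{-k}y^{-1}$, so that $\norm{[\pi_c]}=2k$. After free reduction,
$$v=y\,x^k\,y^{-1}\,x^k\,y\,x^{-k}\,y^{-1}\,x^{1-k},$$
which has length $4k+3$. Thus $\CLF_{S_{r,2}}(4k+4)\geq2k^2-3k-2$. Taking $k=\lfloor n/4\rfloor-1$ gives the second claim for $n\geq8$, and it is trivial for smaller $n$.
\end{proof}

When $B$ is abelian, the cost of connecting the support of a conjugator is only linear. This gives the matching upper bound.

\begin{prop}\label{prop:metabelian}
$\CLF_{S_{r,2}}(n)\leq\frac18n^2+7n$.
\end{prop}

\begin{proof}
Consider situation $(\ast)$ with $B=\Z^r$, written multiplicatively, and put $\beta=|b|$. Choose a homomorphism $\lambda:B\to\Z$ with $\lambda(x_i)=\pm1$ for every $i$ and $\lambda(b)=\beta$. We call $\lambda$ the height, and give each edge the height of its midpoint. Write $\varphi=\sum_s\varepsilon_se_s$, with one term for each step of $P$. Let $\mu$ be a median of the heights $\lambda(e_s)$, chosen to be one of them, and put $a_s=\lambda(e_s)-\mu\in\Z$.

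At most $n/2$ of the $a_s$ are positive. Since $P$ is a loop, the values of the $a_s$ form an interval of integers, and each value is taken at least twice. So at most $\max\{0,\frac n2-2(j-1)\}$ of them are $\geq j$, for each $j\geq1$. Summing over $j$, the positive $a_s$ add up to at most $(n+2)^2/16$. The same argument applies to the negative ones, so
\begin{equation}\label{eq:median}
\sum_s|a_s|\leq\tfrac18(n+2)^2.
\end{equation}

Define the level of an edge $e$ to be $\nu(e)=\lfloor(\lambda(e)-\mu)/\beta\rfloor$. Then $\nu(be)=\nu(e)+1$ and $|\nu(e_s)|\leq|a_s|$. Each orbit of edges contains exactly one edge of level $0$, so $[\varphi]=0$ implies $\sum_s\varepsilon_sb^{-\nu(e_s)}e_s=0$. Let $\varphi_{<j}$ be the sum of the terms of $\varphi$ of level less than $j$, define $\varphi_{\geq j}$ similarly, and put
$$h=\sum_{j\leq0}b^{-j}\varphi_{<j}-\sum_{j\geq1}b^{-j}\varphi_{\geq j}.$$
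Telescoping gives $(1-b)h=\sum_s\varepsilon_s(1-b^{-\nu(e_s)})e_s=\varphi$. As $1-b$ is injective, $h$ is the flow of the conjugator in $(\ast)$. This expression for $h$ has $\sum_s|\nu(e_s)|$ terms, which is at most $\frac18(n+2)^2$ by \eqref{eq:median}.

We now connect these terms. None of the sums $\varphi_{<j}$ and $\varphi_{\geq j}$ appearing in $h$ includes the steps with $a_s=0$. So each of them consists of proper subarcs of $P$, and the maximal such arcs end at vertices of height $\mu-\frac12+j\beta$. After translation by $b^{-j}$, each of these arcs meets the set
$$S=\big\{b^{-j}p : j\in\Z,\ p\text{ a vertex of }P,\ \lambda(p)=\mu-\tfrac12+j\beta\big\}.$$
Suppose that $p$ and $p'$ are two such vertices, with indices $j$ and $j'$, and that they are $t$ steps apart along $P$. Then $|j-j'|\beta\leq t$. Since $B$ is abelian, the distance from $b^{-j}p$ to $b^{-j'}p'$ is at most $t+|j-j'|\,|b|\leq2t$. Taking the vertices in order along $P$, we find that $S$ lies on a path of length at most $2n$. Also $S$ contains a vertex of $P$, namely the lower endpoint of an edge of height $\mu$, and this is within distance $n/2$ of $1$.

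We may therefore apply Lemma \ref{lem:euler} with $q\leq\frac52n$. Adding the cost $n$ of reducing to $(\ast)$, we obtain
$$\CLF_{S_{r,2}}(n)\leq\tfrac18(n+2)^2+6n\leq\tfrac18n^2+7n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
A non-trivial normal subgroup $M$ of $F$ is non-abelian, so $N=M'$ satisfies $1\neq N\leq F'$. The bounds for $F/M''$ follow from Corollary \ref{cor:upper} and Proposition \ref{prop:explicit}. The estimate for $S_{r,2}$ follows from Propositions \ref{prop:explicit} and \ref{prop:metabelian}.
\end{proof}

For $d\geq3$ we have determined the order of growth of $\CLF_{S_{r,d}}$, but not its leading coefficient with respect to the standard generators. The proof of Proposition \ref{prop:metabelian} does not extend directly, since $p$ and $bp$ can be far apart in a non-abelian group even when $b$ is short.

\begin{question}
For $d\geq3$, does $\CLF_{S_{r,d}}(n)/n^2$ converge? If so, how does the limit, which must lie in $[\frac1{16},\frac34]$, depend on $d$?
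\end{question}

\end{document}
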